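# Quantum State Exchange: Continuity and Zero Set of the Uncommon Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exchange of two correlated quantum systems. Alice holds $A$, Bob holds $B$, and they wish to trade their systems while preserving all correlations with a reference. Classical communication is free. The least net rate of entanglement needed is the uncommon information $\Upsilon$ of Oppenheim and Winter. No general formula for $\Upsilon$ is known, and we settle two qualitative questions about it. First, we show that $\Upsilon$ is continuous: for states of local dimension $d$ at trace distance $\epsilon$, its values differ by at most $40\sqrt{\epsilon}\log(d/\epsilon)$. The factor $\sqrt\epsilon\log d$ is necessary. As a corollary, the joint entropy protocol is far from optimal on an open set of states. Second, we characterize the states that can be exchanged at zero rate. They are exactly those for which each party can locally reproduce the joint state of the other party and the reference. When only one party can do so, we show that $\Upsilon=|S(A)-S(B)|$, which determines $\Upsilon$ for every pure state of three qubits.

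## I. Introduction

Correlation between two terminals lowers the cost of moving data between them. For classical sources $X$ and $Y$, the Slepian–Wolf theorem [1] shows that the terminals can learn each other's source with $H(X|Y)+H(Y|X)$ bits per symbol. The quantum version of the one-directional problem is state merging [2]. With free classical communication, Alice can transfer $A$ to Bob at a net entanglement rate $S(A|B)$.

We consider the two-directional problem, called *state exchange*, which was introduced by Oppenheim and Winter [3]. Alice must end up with $B$, and Bob with $A$. Quantum side information cannot be copied, so the classical solution does not carry over. Merging $A$ and then compressing $B$ costs the joint entropy $S(AB)$. On the other hand, a state supported on the symmetric subspace needs no operation at all, although its joint entropy may be almost maximal. The optimal rate $\Upsilon$ is called the uncommon information.

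Upper and lower bounds on $\Upsilon$ were given in [3]. Exchange with additional side information was studied in [4]. The one-shot problem, including sufficient conditions for zero cost, was studied in [5]. The asymptotic bounds were improved in [6], where the upper bound uses a subspace on which the state is symmetric.

The protocols known to us that beat $S(AB)$ all rely on an exact algebraic property of the state, and an arbitrarily small perturbation can destroy that property. They therefore leave room for $\Upsilon$ to jump from $0$ to $S(AB)$. Continuity of the entropy does not exclude a jump, because $\Upsilon$ has no known entropic formula. Nor can a protocol for a state $\sigma$ simply be run on a nearby state $\rho$, because $\rho^{\otimes n}$ and $\sigma^{\otimes n}$ become almost orthogonal. To the best of our knowledge, it has been open whether $\Upsilon$ is continuous, and also which states have $\Upsilon=0$. We answer both questions. We do not obtain a formula for $\Upsilon$ on all states.

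For continuity, we separate the copies of the source into ordinary and exceptional ones. The ordinary copies go through the protocol for the nearby state, and the few exceptional copies are teleported. The separation is a joint operation on $A$ and $B$, and we show that it can be carried out coherently at a small cost. The subroutine for this adapts the low-information protocol for AND of Jain, Radhakrishnan and Sen [7] (see also [8]), which is related to interaction-free measurement [9]. The separating filter is the geometric-mean form [11] of a lemma of Datta and Renner [10].

For the zero set, we expand an entropy identity in a Taylor series and read off mixed moments of the two marginals. Cyclic block matrices were used for a similar purpose by de la Salle [12]. Passing from a modular-invariant algebra to a channel is standard in the theory of quantum sufficiency [13].

### A. Contributions and organization of the paper

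Our results are as follows.

- We prove that $\Upsilon$ is uniformly continuous on the whole state space, including its boundary (Theorem 1). It follows that $\Upsilon$ is an arbitrarily small fraction of $S(AB)$ on an open set of states (Corollary 1).
- We show that our modulus of continuity is optimal, apart from the term $\log(1/\epsilon)$ (Theorem 2).
- We compute $\Upsilon$ whenever one party can simulate the other (Theorem 3). This is a short application of state merging, and it covers all pure three-qubit states (Corollary 2).
- We give a necessary and sufficient condition for $\Upsilon=0$ (Theorem 4). The new part is necessity.

Section II contains the model and the known results that we use. Section III states our results. Their proofs are in Sections IV and V, and Section VI concludes.

| Class of states | Result |
|---|---|
| Any two states at distance $\epsilon$ | Rates differ by at most $40\sqrt\epsilon\log(d/\epsilon)$ (Theorem 1) |
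| Werner states with antisymmetric weight $\epsilon\le 1/28$ | $\Upsilon\ge\sqrt\epsilon\log(2d)$ (Theorem 2) |
| $A$ simulates $B$ | $\Upsilon=S(A)-S(B)$ (Theorem 3) |
| All states | $\Upsilon=0$ iff $A$ and $B$ simulate each other (Theorem 4) |

*Table I: Main results.*

## II. Problem formulation and preliminaries

All systems are finite-dimensional, and $\log$ is to base 2. We write $S$ for the von Neumann entropy, $h$ for the binary entropy, and $\Phi_K$ for a maximally entangled state of Schmidt rank $K$. Subscripts on an operator denote its marginals. Throughout, $d=\max\{2,\dim A,\dim B\}$.

### A. State exchange

Let $\rho$ be a state on $AB$ with purification $\psi_{ABR}$. Alice holds $A^n$ and Bob holds $B^n$ of the state $\psi^{\otimes n}$. Neither has access to $R^n$. They also share $\Phi_K$.

An $(n,K,L)$ protocol consists of local operations and classical communication (LOCC). Its target is $\psi^{\otimes n}\otimes\Phi_L$, where now Bob holds $A^n$ and Alice holds $B^n$. Its error is the trace distance $\frac12\|\cdot\|_1$ between the output and the target. The error is the same for every purification of $\rho^{\otimes n}$.

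**Definition 1.** A rate $r$ is achievable if there are $(n,K_n,L_n)$ protocols, $n=1,2,\ldots$, whose errors tend to zero and which satisfy $\limsup\frac1n\log(K_n/L_n)\le r$. The uncommon information $\Upsilon(\rho)$ is the infimum of the achievable rates.

We use the words "rate" and "achievable" in the same sense for other transformations of i.i.d. states. When protocols are composed, their rates add, and the total error is at most the sum of their errors.

**Definition 2.** We say that $A$ *simulates* $B$ if there is a channel $\mathcal D$ from $A$ to $B$ with $(\mathcal D\otimes\mathrm{id}_R)(\psi_{AR})=\psi_{BR}$.

Equivalently, $\mathcal D(Y_A)=Y_B$ for every operator $Y$ on the support of $\rho$. In other words, the channel $Y\mapsto Y_A$ on this support is degradable [14].

### B. Known results

**Fact 1 (Compression and teleportation [15], [16]).** Consider a protocol on one copy of a pure state. Suppose it consists of local unitaries, addition and removal of ancillas in fixed pure states, and transmissions of registers $M_1,\ldots,M_k$. Then its action on $n$ copies can be reproduced with vanishing error at any rate above $\sum_j S(M_j)$. Here $S(M_j)$ is evaluated at the time when $M_j$ is sent.

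Indeed, each of the $k$ transmissions can be replaced by Schumacher compression followed by teleportation.

**Fact 2 (State merging [2]).** Given many copies of a pure state in which Alice holds $N$ and Bob holds $B$, the system $N$ can be transferred to Bob at any rate above $S(N|B)$. All other systems are left untouched.

**Fact 3 (Oppenheim–Winter bounds [3]).** For every extension $\rho_{ABE}$ of $\rho$,
$$|S(AE)-S(BE)|\le\Upsilon(\rho)\le S(AB).$$

In particular, $0\le\Upsilon\le2\log d$. The Appendix verifies the lower bound under Definition 1.

**Fact 4 (Takesaki [17]).** Let $\tau$ be a positive definite density matrix. Let $\mathfrak B$ be a unital $*$-subalgebra of the full matrix algebra with $\tau^{it}\mathfrak B\tau^{-it}=\mathfrak B$ for all real $t$. Then there is a unital completely positive map $\mathcal E$ onto $\mathfrak B$ such that $\operatorname{tr}(\tau xb)=\operatorname{tr}(\tau x\,\mathcal E(b))$ for all $x\in\mathfrak B$ and all matrices $b$.

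## III. Results

### A. Results on continuity

The two theorems of this subsection are proved in Section IV.

**Theorem 1 (Continuity).** If $\rho$ and $\sigma$ are states on $AB$ with $\frac12\|\rho-\sigma\|_1\le\epsilon$, where $0<\epsilon\le1$, then
$$|\Upsilon(\rho)-\Upsilon(\sigma)|\le40\sqrt\epsilon\,\log\frac d\epsilon .$$

Now let $\dim A=\dim B=d$. Let $P_s$ and $P_a$ project onto the symmetric and antisymmetric subspaces, of dimensions $D_s=d(d+1)/2$ and $D_a=d(d-1)/2$. Define the Werner states
$$W_\epsilon=(1-\epsilon)\frac{P_s}{D_s}+\epsilon\frac{P_a}{D_a}.$$
Any purification of $W_0$ is unchanged when $A$ and $B$ are swapped. So $\Upsilon(W_0)=0$, whereas $S(W_0)=\log D_s>0$. Applying Theorem 1 at $W_0$ gives the following.

**Corollary 1.** For every $\gamma>0$, the inequality $\Upsilon(\rho)<\gamma\,S(AB)$ holds on a non-empty open set of states on $\mathbb C^d\otimes\mathbb C^d$.

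The distance between $W_\epsilon$ and $W_0$ is $\epsilon$. The next theorem therefore shows that the square root in Theorem 1 is necessary.

**Theorem 2 (Square-root growth).** For $0<\epsilon\le1/28$,
$$\sqrt\epsilon\,\log(2d)\le\Upsilon(W_\epsilon)\le40\sqrt\epsilon\,\log\frac d\epsilon .$$

### B. Results on exact rates

The two theorems of this subsection are proved in Section V.

**Theorem 3 (One-sided simulation).** If $A$ simulates $B$, then $\Upsilon(\rho)=S(A)-S(B)$.

Every qubit channel with a qubit environment is degradable or anti-degradable [18]. Hence, for a two-qubit state of rank two, one of the parties simulates the other. For a pure $\rho$ each party does, by a constant channel.

**Corollary 2.** If $\psi_{ABR}$ is a pure state of three qubits, then $\Upsilon=|S(A)-S(B)|$.

**Theorem 4 (Zero set).** The following are equivalent:

(i) $\Upsilon(\rho)=0$.

(ii) $S(AE)=S(BE)$ for every extension $\rho_{ABE}$ of $\rho$.

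(iii) $A$ simulates $B$, and $B$ simulates $A$.

Condition (iii) is a semidefinite feasibility problem, and it depends only on the support of $\rho$. It is strictly weaker than requiring that local unitaries perform the exchange, as the next example shows.

**Example 1.** Let $A=A_1A_2A_3$ and $B=B_1B_2B_3$ consist of qubits, let $R$ be a qubit, and write $\Phi=\Phi_2$. Consider
$$|\psi\rangle=\tfrac1{\sqrt2}|00\rangle_{A_1B_1}|\Phi\rangle_{A_2R}|0\rangle_{B_2}|\Phi\rangle_{A_3B_3}+\tfrac1{\sqrt2}|11\rangle_{A_1B_1}|\Phi\rangle_{B_2R}|0\rangle_{A_2}|00\rangle_{A_3B_3}.$$
Define a channel as follows. It measures the first qubit and flips it, and it keeps the second qubit. It resets the third qubit to $I/2$ if the new value of the first is 0, and to $|0\rangle$ otherwise.

This channel maps $\psi_{AR}$ to $\psi_{BR}$ and $\psi_{BR}$ to $\psi_{AR}$, so $\Upsilon=0$. However, the non-zero eigenvalues of $\psi_A$ are $(\frac12,\frac18,\frac18,\frac18,\frac18)$, and those of $\psi_B$ are $(\frac14,\frac14,\frac14,\frac14)$. So no pair of local unitaries exchanges the systems.

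## IV. Continuity: Proofs of Theorems 1 and 2

### A. Proof of Theorem 1

If $\epsilon>1/16$, the claimed bound exceeds $2\log d$, and Fact 3 gives the result. So assume $\epsilon\le1/16$ and put
$$\Lambda=\log(d/\epsilon)\ge5 .$$
We need four lemmas. The first shows that a joint reflection is cheap when it rarely acts.

**Lemma 1.** Let $\varphi$ be a pure state on $\tilde ABR$, where one party holds $\tilde A$, the other holds $B$, and $\dim\tilde A\le2d$. Let $\Pi$ be a projector on $\tilde AB$ with $\langle\varphi|\Pi|\varphi\rangle\le\epsilon$. Then $I-2\Pi$ can be applied to every copy of $\varphi$ at rate $19\sqrt\epsilon\,\Lambda$.

*Proof.* Suppose Alice holds $\tilde A$. Let $T$ be the even integer with $\pi/\sqrt\epsilon\le T<\pi/\sqrt\epsilon+2$, and put $\theta=\pi/T$. Then $T\le3.65/\sqrt\epsilon$ and $\sin^2\theta\le\epsilon$.

Alice prepares a probe qubit in the state $|0\rangle$. With $Z=\mathrm{diag}(1,-1)$, define
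$$J=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix},\qquad O=I\otimes(I-\Pi)+Z\otimes\Pi .$$
Thus $O$ applies $I-2\Pi$ when the probe is $|1\rangle$, and does nothing when it is $|0\rangle$. One round consists of $O$ followed by $J$ on the probe. After $j$ rounds the state is
$$J^j|0\rangle\otimes(I-\Pi)|\varphi\rangle+(JZ)^j|0\rangle\otimes\Pi|\varphi\rangle. \tag{1}$$
We have $J^2=I$, and $JZ$ is the rotation by $\theta$. So after $T$ rounds the state is exactly $|0\rangle\otimes(I-2\Pi)|\varphi\rangle$. The two terms in (1) are orthogonal on $\tilde AB$. Hence, in every round, the probe is $|1\rangle$ with probability
$$p\le\sin^2\theta+\epsilon\le2\epsilon .$$

To perform $O$, the parties use a register $M=\tilde A\oplus\mathbb C|{\perp}\rangle$, initially in the state $|{\perp}\rangle$. Fix a basis vector $a_0$ of $\tilde A$. Alice applies a unitary on the probe, $\tilde A$ and $M$ that acts as
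$$|0\rangle|a\rangle|{\perp}\rangle\mapsto|0\rangle|a\rangle|{\perp}\rangle,\qquad|1\rangle|a\rangle|{\perp}\rangle\mapsto|1\rangle|a_0\rangle|a\rangle ,$$
and sends $M$ to Bob. He applies $I-2\Pi$ on $\tilde A\otimes B\subset M\otimes B$ and the identity on $|{\perp}\rangle\otimes B$, and returns $M$. Alice then undoes her unitary.

In both transmissions, $M$ is orthogonal to $|{\perp}\rangle$ with probability $p$. Therefore
$$S(M)\le h(p)+p\log(2d)\le p\log\frac{2ed}{p}\le2\epsilon\log\frac{ed}{\epsilon}\le2.58\,\epsilon\Lambda .$$
The entropies of the $2T$ transmissions sum to less than $19\sqrt\epsilon\,\Lambda$, and Fact 1 applies. ∎

The second lemma provides the filter. It follows [10], [11].

**Lemma 2.** If $\frac12\|\rho-\sigma\|_1\le\epsilon$, there is an operator $0\le G\le I$ on $AB$ with $G\rho G\le\sigma$ and $\operatorname{tr}(I-G^2)\rho\le\epsilon$.

*Proof.* Let $\omega=\sigma+(\rho-\sigma)_+$. Then $\rho\le\omega$, $\sigma\le\omega$ and $\operatorname{tr}\omega\le1+\epsilon$. With inverses taken on the support of $\omega$, put
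$$G=\omega^{-1/2}\big(\omega^{1/2}\sigma\omega^{1/2}\big)^{1/2}\omega^{-1/2}.$$
Since $\omega^{1/2}\sigma\omega^{1/2}\le\omega^2$ and the square root is operator monotone, we get $0\le G\le I$. Also $G\omega G=\sigma$, so $G\rho G\le\sigma$. Finally,
$$\operatorname{tr}(I-G^2)\rho\le\operatorname{tr}(I-G^2)\omega=\operatorname{tr}\omega-1\le\epsilon. \qquad∎$$

The third lemma converts a protocol for a mixture into a protocol for its main component.

**Lemma 3.** If $\sigma=(1-q)\rho_0+q\tau$, where $\rho_0$ and $\tau$ are states and $0\le q<1$, then
$$(1-q)\Upsilon(\rho_0)\le\Upsilon(\sigma)+q\log d .$$

*Proof.* Let $\psi_0$ and $\psi_1$ be purifications of $\rho_0$ and $\tau$ on $ABR$. Purify $\sigma$ as
$$\sqrt{1-q}\,|\psi_0\rangle|0\rangle_F+\sqrt q\,|\psi_1\rangle|1\rangle_F ,$$
with $F$ in the reference. Fix $0<\delta<1-q$. Take protocols for $\sigma$ of rate $\Upsilon(\sigma)+\delta$ with errors $e_n\to0$.

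A measurement of $F^n$ commutes with the protocol and cannot increase the trace distance. Let $e_n(f)$ be the error on the input $\bigotimes_i\psi_{f_i}$. It follows that the mean of $e_n(f)$, over i.i.d. Bernoulli$(q)$ strings $f$, is at most $e_n$. By the law of large numbers, for large $n$ there is a string $f$ with at least $(1-q-\delta)n$ zeros and $e_n(f)\le2e_n$.

To exchange $m$ copies of $\rho_0$, let $n=\lceil m/(1-q-\delta)\rceil$ and place the copies at $m$ of the zeros of $f$. For each remaining position $i$, Alice prepares $\psi_{f_i}$, keeps its purifying system, and teleports its $B$ part to Bob. This uses at most $(n-m)\log d$ ebits. The parties run the protocol and discard the added systems. Letting $m\to\infty$ gives
$$(1-q-\delta)\Upsilon(\rho_0)\le\Upsilon(\sigma)+\delta+(q+\delta)\log d .$$
Now let $\delta\to0$. ∎

The last lemma deals with a state whose exceptional part is marked at both terminals.

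**Lemma 4.** Let $0\le q<1$, and consider
$$|\chi\rangle=\sqrt{1-q}\,|\psi_0\rangle_{ABR}|00\rangle_{CC'}+\sqrt q\,|\psi_1\rangle_{ABR}|11\rangle_{CC'},$$
where $\psi_0$ and $\psi_1$ are pure states, Alice holds $AC$, and Bob holds $BC'$. Let $\rho_0$ be the $AB$ marginal of $\psi_0$. Then $A$ and $B$ can be exchanged, with $C$ and $C'$ left in place, at any rate above $(1-q)\Upsilon(\rho_0)+2q\log d$.

*Proof.* The state $\chi^{\otimes n}$ is a superposition over strings $f\in\{0,1\}^n$, and both parties hold a copy of $f$. Fix $0<\delta<1-q$ and let $m=\lfloor(1-q-\delta)n\rfloor$. Up to a vanishing trace distance, we may keep only the strings with at least $m$ zeros.

Controlled on $f$, each party applies the same permutation to its $n$ systems, chosen so that the positions with $f_i=0$ come first. For each retained $f$, the first $m$ pairs are then in the state $\rho_0^{\otimes m}$. Different strings $f$ are orthogonal on $C^n$. So the overall state is a purification of $\rho_0^{\otimes m}$, with all the other systems acting as the reference.

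The parties exchange these $m$ pairs by a protocol for $\rho_0$. They exchange the other $n-m$ pairs by teleportation, using at most $2(n-m)\log d$ ebits. They then undo the controlled permutations. The error vanishes, and letting $\delta\to0$ gives the claim. ∎

*Proof of Theorem 1.* Take $G$ from Lemma 2, and put
$$q=\operatorname{tr}(I-G^2)\rho\le\epsilon,\qquad\rho_0=\frac{G\rho G}{1-q}.$$
For each copy of $\psi$, Alice prepares a qubit $C$ in the state $|0\rangle$. Written in blocks with respect to $C$, the operator
$$U=\begin{pmatrix}G&\sqrt{I-G^2}\\ \sqrt{I-G^2}&-G\end{pmatrix}$$
on $CAB$ is Hermitian and unitary. So $U=I-2\Pi$ for a projector $\Pi$. Since $G^2\le G$, the expectation of $\Pi$ in the state $|0\rangle|\psi\rangle$ is
$$\tfrac12\operatorname{tr}(I-G)\rho\le\tfrac12\operatorname{tr}(I-G^2)\rho\le\epsilon .$$
The expectation in the state $U|0\rangle|\psi\rangle$ is the same, because $U$ commutes with $\Pi$. The protocol for $\rho$ has five steps.

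1. The parties apply $U$ by Lemma 1, at rate $19\sqrt\epsilon\,\Lambda$.
2. Alice copies $C$ onto a fresh qubit $C'$ with a CNOT gate and sends $C'$ to Bob. By Fact 1, any rate above $h(q)$ suffices. Each copy is now in the state
$$G|\psi\rangle|00\rangle_{CC'}+\sqrt{I-G^2}\,|\psi\rangle|11\rangle_{CC'} .$$
3. The parties exchange $A$ and $B$ by Lemma 4.
4. The state is symmetric in $C$ and $C'$, so we may now call Bob's flag $C$ and Alice's flag $C'$. Alice sends $C'$ to Bob, who resets it with a CNOT gate. Again any rate above $h(q)$ suffices.
5. Bob now holds $CA$ and Alice holds $B$. They apply $U$ once more by Lemma 1. This restores $|0\rangle_C|\psi\rangle$, with the systems exchanged.

Hence
$$\Upsilon(\rho)\le(1-q)\Upsilon(\rho_0)+2q\log d+2h(q)+38\sqrt\epsilon\,\Lambda .$$
The operator $\sigma-G\rho G$ is positive semidefinite and has trace $q$. So Lemma 3 applies, and
$$\Upsilon(\rho)\le\Upsilon(\sigma)+3q\log d+2h(q)+38\sqrt\epsilon\,\Lambda .$$
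We have $3q\log d\le3\epsilon\Lambda$ and $2h(q)\le2\epsilon\log(e/\epsilon)\le3\epsilon\Lambda$. Since $\sqrt\epsilon\le1/4$, these two terms sum to at most $1.5\sqrt\epsilon\,\Lambda$. Thus $\Upsilon(\rho)\le\Upsilon(\sigma)+40\sqrt\epsilon\,\Lambda$. Interchanging $\rho$ and $\sigma$ finishes the proof. ∎

### B. Proof of Theorem 2

The upper bound follows from Theorem 1 and $\Upsilon(W_0)=0$. For the lower bound, put
$$x=\sqrt{\frac{1-\epsilon}{D_s}},\qquad y=\sqrt{\frac{\epsilon}{D_a}},\qquad\alpha=\frac{x+y}2,\qquad\beta=\frac{x-y}2 .$$
If $F$ denotes the swap operator, then $W_\epsilon=(\alpha I+\beta F)^2$. So $W_\epsilon$ is purified by
$$|\psi\rangle=\sum_{a,b,i,j}\big(\alpha\,\delta_{ai}\delta_{bj}+\beta\,\delta_{bi}\delta_{aj}\big)|a\rangle_A|b\rangle_B|i\rangle_E|j\rangle_{E'} .$$
Arrange these coefficients in a matrix with rows $(a,i)$ and columns $(j,b)$. The matrix is $\alpha vv^{\mathsf T}+\beta I$, where $v=\sum_k|kk\rangle$. So $\psi_{AE}$ has the eigenvalue $(d\alpha+\beta)^2$ once and the eigenvalue $\beta^2$ with multiplicity $d^2-1$. The spectrum of $\psi_{BE}$ is obtained by interchanging $\alpha$ and $\beta$.

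Let $g(t)$ be the entropy of the distribution with $d^2-1$ entries equal to $t$ and one entry equal to $1-(d^2-1)t$. Its derivative
$$g'(t)=(d^2-1)\log\frac{1-(d^2-1)t}{t}$$
is decreasing. Note that $\alpha^2-\beta^2=xy$ and $1-(d^2-1)\alpha^2=(d\beta+\alpha)^2$.

For $\epsilon\le1/28$ we have $(y/x)^2\le3\epsilon/(1-\epsilon)\le1/9$, and so $1/2\le\beta/\alpha\le1$. By Fact 3,
$$\Upsilon(W_\epsilon)\ge g(\alpha^2)-g(\beta^2)\ge xy\,g'(\alpha^2)=4\sqrt{\epsilon(1-\epsilon)}\,\sqrt{1-d^{-2}}\;\log\Big(1+\frac{d\beta}\alpha\Big).$$
Here $1+d\beta/\alpha\ge1+d/2\ge\sqrt{2d}$. The right-hand side is therefore at least
$$2\sqrt{\tfrac{27}{28}}\sqrt{\tfrac34}\,\sqrt\epsilon\,\log(2d)\ge\sqrt\epsilon\,\log(2d). \qquad∎$$

## V. Exact rates: Proofs of Theorems 3 and 4

### A. Proof of Theorem 3

Fact 3 with a trivial $E$ gives $\Upsilon\ge S(A)-S(B)$.

For achievability, Alice applies a Stinespring isometry $A\to B'N$ of the simulating channel. The resulting state on $B'NBR$ is pure, and its marginal on $B'R$ equals $\psi_{BR}$. She transfers $N$ to Bob by Fact 2. By purity, the rate is
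$$S(NB)-S(B)=S(B'R)-S(B)=S(A)-S(B),$$
where the last expression is evaluated on $\psi$.

Bob's system $NB$ now purifies $\psi_{BR}$, as does $A$ in the state $\psi$. Two purifications of the same state are related by a partial isometry on the purifying system. So Bob can locally convert $NB$ into $A$, and the exchange is complete. ∎

### B. Proof of Theorem 4

Fact 3 shows that (i) implies (ii). If (iii) holds, then Theorem 3 gives $\Upsilon=S(A)-S(B)=S(B)-S(A)$, so (i) holds. It remains to show that (ii) implies (iii).

Let $V$ be the support of $\rho$. We replace $A$ and $B$ by the supports of $\rho_A$ and $\rho_B$. Then these two marginals are invertible, and still $V\subset A\otimes B$. We use two lemmas.

**Lemma 5.** Assume (ii). For every $E$ and every positive semidefinite operator $X$ on $V\otimes E$,
$$\operatorname{tr}(X_{AE}\ln X_{AE})=\operatorname{tr}(X_{BE}\ln X_{BE}). \tag{2}$$

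*Proof.* The two marginals have the same trace, so by scaling we may assume that $X$ is a state. For small $\lambda>0$, the operator $\rho-\lambda X_{AB}$ is positive semidefinite. Write it as $\sum_{k\ge1}\mu_k|v_k\rangle\langle v_k|$ with $\mu_k>0$ and unit vectors $v_k$. Then
$$\lambda X\otimes|0\rangle\langle0|_F+\sum_{k\ge1}\mu_k|v_k\rangle\langle v_k|\otimes|0\rangle\langle0|_E\otimes|k\rangle\langle k|_F$$
is an extension of $\rho$. Each pure state $v_k$ has equal entropies on $A$ and $B$. So for this extension,
$$S(AEF)-S(BEF)=\lambda\big(S(X_{AE})-S(X_{BE})\big).$$
The left-hand side vanishes by (ii). ∎

**Lemma 6.** Assume (ii). Let $Y^1,\ldots,Y^m$ be operators on $V$, and let $a_1,\ldots,a_m$ be complex numbers with sum $1-m$. Then
$$\operatorname{tr}\big(\rho_A^{a_1}Y^1_A\cdots\rho_A^{a_m}Y^m_A\big)=\operatorname{tr}\big(\rho_B^{a_1}Y^1_B\cdots\rho_B^{a_m}Y^m_B\big). \tag{3}$$

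*Proof.* For $m=1$, both sides equal $\operatorname{tr}Y^1$. Let $m\ge2$.

For a positive definite matrix $P$, a Hermitian matrix $H$ and small real $z$,
$$\frac{d}{dz}\operatorname{tr}\big[(P+zH)\ln(P+zH)\big]=\operatorname{tr}H+\operatorname{tr}\big[H\ln(P+zH)\big],$$
and
$$\ln(P+zH)-\ln P=\int_0^\infty\big[(P+s)^{-1}-(P+zH+s)^{-1}\big]\,ds .$$
Expanding the second resolvent shows that the coefficient of $z^m$ in $\operatorname{tr}[(P+zH)\ln(P+zH)]$ is
$$\frac{(-1)^m}{m}\int_0^\infty\operatorname{tr}\big[\big((P+s)^{-1}H\big)^m\big]\,ds. \tag{4}$$

Take $E=\mathbb C^m$ and $X=\rho\otimes\mathrm{diag}(c_1,\ldots,c_m)$ with all $c_j>0$. For Hermitian $H$ on $V\otimes E$, the operator $X+zH$ is positive on $V\otimes E$ for small $z$, so (2) applies to it. Hence (4) takes the same value on $(X_{AE},H_{AE})$ and on $(X_{BE},H_{BE})$. This is a polynomial identity in $H$, so it extends from Hermitian operators to all operators on $V\otimes E$.

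Choose $H=\sum_{j=1}^mY^j\otimes|j\rangle\langle j+1|$, with indices modulo $m$. The trace in (4) becomes a sum of $m$ equal terms, and we obtain
$$\int_0^\infty\operatorname{tr}\prod_{j=1}^m\big[(c_j\rho_A+s)^{-1}Y^j_A\big]\,ds=\int_0^\infty\operatorname{tr}\prod_{j=1}^m\big[(c_j\rho_B+s)^{-1}Y^j_B\big]\,ds. \tag{5}$$

Choose $t_2,\ldots,t_m\in(0,1)$ such that $\gamma=\sum_{j\ge2}(1-t_j)<1$. Set $c_1=1$ in (5), multiply by $\prod_{j\ge2}c_j^{t_j-1}$, and integrate over $c_2,\ldots,c_m\in(0,\infty)$. For an eigenvalue $\lambda>0$, we have
$$\int_0^\infty\frac{c^{t-1}}{c\lambda+s}\,dc=\frac{\pi}{\sin\pi t}\,\lambda^{-t}s^{t-1},\qquad\int_0^\infty\frac{s^{-\gamma}}{\lambda+s}\,ds=\frac{\pi}{\sin\pi\gamma}\,\lambda^{-\gamma}.$$
In an eigenbasis of $\rho_A$ or $\rho_B$, each side of (5) is a finite linear combination of integrals of positive functions. So Tonelli's theorem justifies the change in the order of integration.

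The same non-zero constant appears on both sides. Cancelling it gives (3) with $a_1=-\gamma$ and $a_j=-t_j$ for $j\ge2$. These exponents sum to $1-m$.

Both sides of (3) are entire functions of $(a_2,\ldots,a_m)$, and they agree on a non-empty open subset of $\mathbb R^{m-1}$. So they agree everywhere. ∎

*Proof that (ii) implies (iii).* For $z\in\mathbb C$ and an operator $Y$ on $V$, define
$$x_A(z,Y)=\rho_A^{z}\,Y_A\,\rho_A^{-1-z},\qquad x_B(z,Y)=\rho_B^{z}\,Y_B\,\rho_B^{-1-z}.$$
Let $\mathfrak A$ and $\mathfrak B$ be the algebras generated by these two families. On both sides we have
$$x(z,Y)^*=x(-1-\bar z,Y^*),\qquad x(0,\rho)=I .$$
So $\mathfrak A$ and $\mathfrak B$ are unital $*$-algebras. Conjugation by $\rho_B^{it}$ replaces $z$ by $z+it$, so it preserves $\mathfrak B$.

Let $p$ be a noncommutative polynomial in the symbols $x(z,Y)$, and let $p_A$ and $p_B$ be its two evaluations. Consider $\operatorname{tr}(\rho_Ap_A)$ for a monomial of degree $m$. After a cyclic shift, it has the form in (3), with exponents summing to $1-m$. By Lemma 6 and linearity,
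$$\operatorname{tr}(\rho_Ap_A)=\operatorname{tr}(\rho_Bp_B)\quad\text{for all }p. \tag{6}$$
Apply (6) to $p^*p$. Since $\rho_A$ and $\rho_B$ are positive definite, $p_A=0$ if and only if $p_B=0$. Therefore $\iota:p_B\mapsto p_A$ is a well-defined unital $*$-isomorphism from $\mathfrak B$ onto $\mathfrak A$.

Let $\mathcal E$ be the map given by Fact 4 for $\rho_B$ and $\mathfrak B$. Then $\Psi=\iota\circ\mathcal E$ is unital and completely positive, so its adjoint $\mathcal D$ is a channel from $A$ to $B$. For any operator $Y$ on $V$ and any operator $b$ on $B$,
$$\begin{aligned}\operatorname{tr}(Y_Bb)&=\operatorname{tr}\big(\rho_B\,x_B(-1,Y)\,b\big)=\operatorname{tr}\big(\rho_B\,x_B(-1,Y)\,\mathcal E(b)\big)\\&=\operatorname{tr}\big(\rho_A\,x_A(-1,Y)\,\Psi(b)\big)=\operatorname{tr}\big(\mathcal D(Y_A)\,b\big).\end{aligned}$$
The second equality is Fact 4, and the third is (6).

Thus $\mathcal D(Y_A)=Y_B$ for all $Y$. We extend $\mathcal D$ to a channel on the original space $A$ in any way, and conclude that $A$ simulates $B$. Condition (ii) is symmetric in $A$ and $B$, so $B$ also simulates $A$. ∎

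## VI. Conclusion

We studied the entanglement cost of exchanging two correlated quantum systems. We showed that this cost is continuous in the state, with a modulus that is optimal apart from a logarithmic term. We also showed that it vanishes exactly when the two parties can simulate each other, and we evaluated it when one party can simulate the other. A formula for general states is still missing. In particular, we do not know whether the lower bound in Fact 3, optimized over extensions, is always achievable.

## Appendix: The lower bound in Fact 3

The bound is due to [3]. We include a proof because Definition 1 places no limit on $K_n$.

Purify $\rho_{ABE}$ with a system $E'$. Give $E^n$ to Alice and $E'^n$ to Bob, and fix $\delta>0$. By typicality, the input together with $\Phi_K$ is within vanishing distance of a pure state of Schmidt rank at most
$$k=K\,2^{n(S(AE)+\delta)} .$$
LOCC maps this state to a mixture of pure states of Schmidt rank at most $k$.

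In the target, Alice holds $B^nE^n$. Apart from a set of vanishing total weight, the squared Schmidt coefficients of the target are at most $2^{-n(S(BE)-\delta)}/L$. The squared overlap of the target with a pure state of Schmidt rank $k$ is at most the sum of its $k$ largest squared Schmidt coefficients. It is therefore at most
$$o(1)+\frac KL\,2^{n(S(AE)-S(BE)+2\delta)} .$$
Vanishing error thus forces $\Upsilon\ge S(BE)-S(AE)-2\delta$. Letting $\delta\to0$ gives $\Upsilon\ge S(BE)-S(AE)$. Interchanging $E$ and $E'$ gives the bound with the opposite sign. ∎
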